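# The ten Painlevé cubics are slices of one trace identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Put and Saito showed that there are ten types of rank two connections on $\mathbb P^1$ with one isomonodromic time, and that their monodromy spaces are explicit families of affine cubic surfaces. Their proof treats the types one at a time. We give a single short proof. The Stokes data at a pole of order $m+1$ are equivalent to $m$ matrices of rank one. Hence, in all ten cases, the monodromy data form a triple of $2\times2$ matrices, and the cubic is the one relation among the invariants of such a triple. We also give a short proof of their strong Riemann–Hilbert theorem that does not use the Birkhoff–Grothendieck splitting.

## 1. Statements and previous work

### 1.1 The monodromy space

We use the definitions of [vdPS, §§1.3, 2.1] for rank two and trivial determinant. All varieties are over $\mathbb C$.

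A *type* is a list of Katz invariants $r_1,\dots,r_\nu\in\frac12\mathbb Z_{\ge0}$, one for each singular point. Put
$$k_p=2r_p,\qquad m_p=\lceil r_p\rceil,\qquad N=\sum_p(1+m_p).$$
Thus $N$ is the total order of the poles. Fix a point and drop the index $p$. A *local datum* consists of the following.

* A link $L\in GL_2$.
* A formal monodromy $\gamma\in SL_2$. It is arbitrary if $k=0$, equal to $\operatorname{diag}(\alpha,\alpha^{-1})$ if $k>0$ is even, and antidiagonal if $k$ is odd.
* Stokes matrices $S_1,\dots,S_k$, with $S_j=\begin{pmatrix}1&0\\c_j&1\end{pmatrix}$ for odd $j$ and $S_j=\begin{pmatrix}1&c_j\\0&1\end{pmatrix}$ for even $j$.

The monodromy of the datum is $M=L^{-1}\gamma S_1\cdots S_kL$.

Let $X_k$ be the variety of local data. Let $H_0=GL_2$, and for $k>0$ let $H_k$ be the diagonal torus of $GL_2$. An element $h\in H_k$ sends $(L,\gamma,S_j)$ to $(hL,h\gamma h^{-1},hS_jh^{-1})$. A change of basis $g\in GL_2$ at the base point sends every link $L$ to $Lg^{-1}$. The *monodromy space* is the categorical quotient
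$$\mathcal R=\Big\{\text{points of }\prod_pX_{k_p}\text{ with }M_\nu\cdots M_1=1\Big\}\,/\!\!/\,\Big(GL_2\times\prod_pH_{k_p}\Big).$$

It maps to a parameter space $\mathcal P$. The coordinates on $\mathcal P$ are the traces $s_p=\operatorname{tr}M_p\in\mathbb C$ at the regular singular points, and the eigenvalues $\alpha\in\mathbb C^*$ at the unramified irregular points. A second such eigenvalue is called $\beta$.

The *formal data* are the positions of the points and their exponential factors $e^{\pm Q_p}$. In a local parameter $t$,
$$Q_p=\sum_{0\le j<m_p}\lambda_jt^{\,j-r_p},\qquad\lambda_0\neq0\ \text{ if } r_p>0.$$
As in [vdPS, §2.2], the *number of isomonodromic times* is the dimension of the space of formal data modulo Möbius transformations.

### 1.2 The theorems

The main result of [vdPS] (Introduction, §2.2 and §3) is the following.

**Theorem A.**

1. *Up to the order of the points, exactly ten types have one isomonodromic time. They are listed in the table.*
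2. *For each of them, $\mathcal R$ is isomorphic over $\mathcal P$ to the hypersurface $x_1x_2x_3+f=0$ in $\mathbb C^3\times\mathcal P$. In particular, every fibre is an affine cubic surface with three lines at infinity.*

| Type | Name | $f$ |
|---|---|---|
| $(0,0,0,0)$ | VI | $\sum_{i=1}^3\big(x_i^2-(s_is_4+s_js_k)x_i\big)+s_1s_2s_3s_4+\sum_{i=1}^4s_i^2-4$ |
| $(0,0,1)$ | V | $x_1^2+x_2^2-(s_1+s_2\alpha)x_1-(s_2+s_1\alpha)x_2-\alpha x_3+\alpha^2+s_1s_2\alpha+1$ |
| $(0,0,\frac12)$ | V$_{\rm deg}$ | $x_1^2+x_2^2+s_1x_1+s_2x_2+1$ |
| $(0,2)$ | IV | $x_1^2-(\alpha^2+s_1\alpha)x_1-\alpha^2x_2-\alpha^2x_3+\alpha^2+s_1\alpha^3$ |
| $(0,\frac32)$ | II$_{\rm FN}$ | $x_1-x_2+x_3+s_1$ |
| $(3)$ | II | $-x_1-\alpha x_2-x_3+\alpha+1$ |
| $(\frac52)$ | I | $x_1+x_2+1$ |
| $(1,1)$ | III$(D_6)$ | $x_1^2+x_2^2+(1+\alpha\beta)x_1+(\alpha+\beta)x_2+\alpha\beta$ |
| $(\frac12,1)$ | III$(D_7)$ | $x_1^2+x_2^2+\alpha x_1+x_2$ |
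| $(\frac12,\frac12)$ | III$(D_8)$ | $x_1^2+x_2^2+x_1$ |

In formulas with three indices, $\{i,j,k\}=\{1,2,3\}$. No genericity is assumed, so resonant and reducible data are included.

The first nine equations are exactly those of [vdPS]. For III$(D_8)$ they print the surface
$$\xi_1\xi_2\xi_3+\xi_1^2-\xi_2^2-1=0,$$
because their computation keeps the sign of the link. This surface is an unramified double cover of $\mathcal R$. We derive it too, in §5.3.

The second result is the strong Riemann–Hilbert theorem [vdPS, Theorem 1.11]. It holds in every rank.

**Theorem B.** *Let $V$ be an irreducible differential module over $\mathbb C(z)$ with at least one unramified singular point, regular or irregular. Then $V$ is the generic fibre of a connection on a trivial bundle on $\mathbb P^1$ that has a pole of order at most $1+\lceil r_p\rceil$ at each singular point $p$, and no other poles.*

We do not revisit the supplementary computations of [vdPS], namely the tables of singular points of the cubics and the Lax pairs.

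### 1.3 Known proofs

Type VI of Theorem A is due to Vogt and Fricke, and [vdPS] quote it. For the other nine types they make nine separate computations, by multiplying Stokes matrices, finding torus invariants where needed, and eliminating variables. This is the simplest complete proof I know. Later derivations also go case by case: see [PR] and [Kl] for V, [Bo] for II, and [RS] for VI, IV, II and I.

Chekhov, Mazzocco and Rubtsov [CMR, §2] observed that the known equations share a common form, with coefficients $\epsilon_i\in\{0,1\}$ in front of the $x_i^2$. They related the cubics by confluence. Mazzocco [Ma] recovered the cubics from confluent Cherednik algebras, which have idempotent and nilpotent generators. Both papers rely on [vdPS] for the identification with spaces of Stokes data.

Theorem B is due to Bolibrukh and Kostov in the regular singular case (see [AB]). Bolibruch, Malek and Mitschi [BMM] extended it to irregular singularities. The proofs in [BMM], [PS, §6.5] and [vdPS] split a bundle into line bundles, bound the gaps between their degrees, and then modify the bundle to remove the gaps. The last step uses Bolibrukh's permutation lemma or an induction on approximately diagonal lattices. See [CC] for a geometric account.

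### 1.4 What is new

The proofs are new, to my knowledge, as is the following statement, on which the proof of Theorem A rests.

> For every type, $\mathcal R$ is cut out of $\mathrm{Mat}_2^{\,N-1}/\!\!/GL_2$ by explicit conditions on traces and determinants (Proposition 2).

The ten types are those with $N=4$. So a single invariant ring, computed once, gives all ten equations by substitution. We never expand a product of several Stokes matrices, and we take no limits. The coefficients $\epsilon_i$ of [CMR] are, for the types with at most one irregular point, simply the determinants of the three matrices.

For Theorem B, the choice of a maximal bundle without sections replaces both the splitting theorem and the removal of gaps.

The proof of Theorem A uses one general fact, which follows from the existence of the Reynolds operator [MFK, Ch. 1, §2].

**(Q)** Let a reductive group $G$ act on an affine variety $X$, with quotient map $\pi$. If $Z\subset X/\!\!/G$ is closed in a principal open subset, then $\pi^{-1}(Z)/\!\!/G=Z$.

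## 2. Why there are ten types

*Proof of Theorem A(1).* The space of formal data has dimension $N$. Suppose a vector field $\theta$ vanishes to order $e\ge1$ at an irregular point $p$. Then $\theta(Q_p)$ has order $e-1-r_p$, so it has no polar part exactly when $e\ge1+m_p$.

Hence the infinitesimal stabiliser of a formal datum consists of the vector fields that vanish on the divisor $\sum(1+m_p)p$. Since $T_{\mathbb P^1}=\mathcal O(2)$, this space has dimension $\max(3-N,0)$. The number of times is therefore $\max(N-3,0)$, which equals $1$ exactly when $N=4$.

A part $1+m_p\ge2$ of $N$ allows two Katz invariants, $m_p$ and $m_p-\frac12$. So the partitions
$$1+1+1+1,\qquad 1+1+2,\qquad 1+3,\qquad 4,\qquad 2+2$$
give $1,2,2,2,3$ types respectively. ∎

*Remark.* We recall the standard reason why the formal data parametrise isomonodromic families [vdPS, Theorem 1.7]. By the local Stokes classification [PS, Ch. 9], germs of meromorphic connections with given $Q_p$ form a category equivalent to that of the tuples $(\gamma,S_j)$. Glue these germs to the flat bundle with monodromies $M_p$, using the horizontal isomorphisms $L_p$ on punctured discs. By GAGA this gives a differential module with the prescribed data. It is unique: two modules with the same data are isomorphic on each piece, and the isomorphisms agree on overlaps because the links agree.

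## 3. Stokes data are matrices of rank one

Let $k\ge1$ and $m=\lceil k/2\rceil$. For $(M,R_1,\dots,R_m)\in SL_2\times\mathrm{Mat}_2^m$ put
$$\tau=\operatorname{tr}(R_1\cdots R_mM).$$
Let $Y_k$ be the affine variety of such tuples that satisfy $\det R_i=0$ for all $i$, and
$$
\begin{array}{lll}
\operatorname{tr}R_1=\dots=\operatorname{tr}R_m=1, & \tau\ne0 & (k\text{ even}),\\[2pt]
\operatorname{tr}R_1=\dots=\operatorname{tr}R_{m-1}=1,\quad\operatorname{tr}R_m=0, & \tau=1 & (k\text{ odd}).
\end{array}
$$
So the $R_i$ are projectors of rank one, except that $R_m$ is a nonzero nilpotent in the ramified case. Put $Y_0=SL_2$. The group $GL_2$ acts on $Y_k$ by simultaneous conjugation.

**Lemma 1.** *There is a $GL_2$-equivariant isomorphism $X_k/\!\!/H_k\cong Y_k$ that preserves $M$. For even $k>0$ it can be chosen so that $\tau=\alpha$, and it can also be chosen so that $\tau=\alpha^{-1}$.*

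The first step of the proof is Sibuya's description of Stokes data by subdominant lines [Si]. For $M=1$, the identity $\tau=\alpha$ is the multi-ratio formula of [Bo, §3].

*Proof.* If $k=0$, use $(L,M)$ as coordinates. Then $H_0$ acts only on $L$, simply transitively, and the claim follows. Now let $k\ge1$.

*Step 1: from Stokes matrices to lines.* Put $\Phi_j=L^{-1}\gamma S_1\cdots S_j$ for $0\le j\le k$. Then
$$M\Phi_0=\Phi_k\gamma.\tag{1}$$
Let $v_1,v_2$ be the columns of $\Phi_0$, and define
$$v_{j+2}=v_j+c_jv_{j+1}\quad(1\le j\le k),\qquad \ell_j=\mathbb Cv_j.\tag{2}$$
Then $\Phi_j=(v_{j+1},v_{j+2})$ for even $j$, and $\Phi_j=(v_{j+2},v_{j+1})$ for odd $j$. In particular, consecutive lines are distinct. By (1), for either parity of $k$, the prescribed shape of $\gamma$ says exactly that $M\ell_1=\ell_{k+1}$ and $M\ell_2=\ell_{k+2}$. We obtain a point of
$$Z_k=\{(M,\ell_1,\dots,\ell_k)\in SL_2\times(\mathbb P^1)^k:\ \ell_1\ne\ell_2\ne\dots\ne\ell_k\ne M\ell_1\},$$
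where only neighbours are required to differ.

Conversely, take a point of $Z_k$. Extend its lines by $\ell_{j+k}=M\ell_j$, and choose generators $v_1$ of $\ell_1$ and $v_2$ of $\ell_2$. Since $\ell_{j+2}\ne\ell_{j+1}$, there is successively a unique $c_j$ with $v_j+c_jv_{j+1}\in\ell_{j+2}$, and it depends regularly on the data. Then $\gamma=\Phi_k^{-1}M\Phi_0$ and $L=\gamma\Phi_0^{-1}$ complete a local datum.

So $X_k$ is the bundle over $Z_k$ of choices of $v_1$ and $v_2$. An element $h\in H_k$ sends $\Phi_j$ to $\Phi_jh^{-1}$. It therefore fixes the point of $Z_k$ and rescales $v_1$ and $v_2$ independently. Thus $X_k\to Z_k$ is a Zariski locally trivial principal $H_k$-bundle, and $\mathcal O(X_k)^{H_k}=\mathcal O(Z_k)$.

*Step 2: from lines to matrices.* For $2i\le k$, let $R_i$ be the projector onto $\ell_{2i-1}$ along $\ell_{2i}$. If $k$ is odd, let $R_m$ be a nilpotent matrix with image and kernel $\ell_k$. It is unique up to a nonzero scalar. These definitions use only the inequalities $\ell_{2i-1}\ne\ell_{2i}$.

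Write $R_i=u_i\varphi_i$, with $u_i$ a column and $\varphi_i$ a row. Then
$$\tau=\varphi_1(u_2)\cdots\varphi_{m-1}(u_m)\,\varphi_m(Mu_1).$$
So $\tau\ne0$ is equivalent to the remaining inequalities, namely $\ell_{2i}\ne\ell_{2i+1}$ for $i<m$ and $\ell_k\ne M\ell_1$. For odd $k$, the condition $\tau=1$ fixes the scalar in $R_m$. We obtain an equivariant isomorphism $Z_k\to Y_k$. Its inverse takes images and kernels of matrices of rank one.

*Step 3: the formal monodromy.* Let $k$ be even. By (1), $Mv_1=\alpha v_{k+1}$. By (2), $R_iv_{2i+1}=v_{2i-1}$. So the rank one matrix $R_1\cdots R_mM$ sends $v_1$ to $\alpha v_1$, and $\tau=\alpha$.

If we first apply the automorphism $\ell_j\mapsto\ell_{j+1}$ of $Z_k$, the same computation with $Mv_2=\alpha^{-1}v_{k+2}$ gives $\tau=\alpha^{-1}$. ∎

Now divide by $\prod H_{k_p}$ first, and use (Q). This gives the following.

**Proposition 2.** *For every type,*
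$$\mathcal R=\Big\{\text{points of }\prod_pY_{k_p}\text{ with }M_\nu\cdots M_1=1\Big\}\,/\!\!/\,GL_2.$$

A point of $\prod Y_{k_p}$ consists of $N$ matrices, and the relation eliminates one of the $M_p$. All remaining conditions are on traces and determinants. For the ten types, three matrices remain.

## 4. The invariants of three matrices

For arbitrary $A_1,A_2,A_3\in\mathrm{Mat}_2$ put
$$a_i=\operatorname{tr}A_i,\qquad d_i=\det A_i,\qquad y_i=\operatorname{tr}(A_jA_k),\qquad w=\operatorname{tr}(A_1A_2A_3).$$
The next lemma is the homogeneous form of the Vogt–Fricke relation. It is classical (see [We], [Fo]), and we include a proof.

**Lemma 3.** $\mathbb C[\mathrm{Mat}_2^3]^{GL_2}=\mathbb C[a_i,d_i,y_i,w]/(F)$, *where*
$$F=y_1y_2y_3+\sum_{i=1}^3\Big(d_iy_i^2-(a_iw+d_ia_ja_k)y_i+d_jd_ka_i^2\Big)+w^2+a_1a_2a_3w-4d_1d_2d_3.$$

*Proof.* Let $B_i=A_i-\frac12a_i\in\mathfrak{sl}_2$. Put $g_{ij}=\operatorname{tr}(B_iB_j)$ and $\Delta=\operatorname{tr}(B_1B_2B_3)$. With $\sigma=\sum a_iy_i-a_1a_2a_3$, we have
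$$g_{ii}=\tfrac12a_i^2-2d_i,\qquad g_{jk}=y_i-\tfrac12a_ja_k,\qquad\Delta=w-\tfrac12\sigma.$$
This is an invertible change of variables from $(a,d,y,w)$ to $(a,g,\Delta)$. Expanding the $3\times3$ determinant gives
$$\tfrac12\det g=y_1y_2y_3+\sum_i\big(d_iy_i(y_i-a_ja_k)+d_jd_ka_i^2\big)-4d_1d_2d_3-\tfrac14\sigma^2.$$
So $F=\Delta^2+\frac12\det g$. We must show that $g$ and $\Delta$ generate the invariants of $\mathfrak{sl}_2^3$, with the single relation $\det g=-2\Delta^2$.

*The relation.* The trilinear form $\Delta$ is alternating, because $B^2$ is scalar for $B\in\mathfrak{sl}_2$. As $\dim\mathfrak{sl}_2=3$, the Gram determinant $\det g$ is a constant multiple of $\Delta^2$. On the standard basis $(\operatorname{diag}(1,-1),E_{12},E_{21})$ we have $\Delta=1$ and $\det g=-2$.

Every complex symmetric $3\times3$ matrix is a Gram matrix, so the six functions $g_{ij}$ are algebraically independent. They are even under $(B_i)\mapsto(-B_i)$, while $\Delta$ is odd. So $g$ and $\Delta$ generate the ring
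$$\mathcal S=\mathbb C[g]\oplus\mathbb C[g]\Delta,$$
and there is no other relation.

*Generation.* Let $\psi$ be an invariant. Restrict it to the slice
$$B_i=\begin{pmatrix}u_i&b_i\\c_i&-u_i\end{pmatrix},\qquad b_1=c_1=0,$$
whose conjugates are dense. By invariance under diagonal matrices, $\psi$ is a polynomial in the $u_i$ and the products $b_ic_j$. On the slice,
$$g_{ij}=2u_iu_j+b_ic_j+b_jc_i,\qquad\Delta=u_1(b_2c_3-b_3c_2).$$
These equations express all $u_i$ and all $b_ic_j$ as polynomials in $g$, $\Delta$ and $u_1^{\pm1}$. Since $g_{11}=2u_1^2$, for large $e$ we get $g_{11}^e\psi=P+u_1P'$ on the slice, with $P,P'\in\mathcal S$.

Conjugation by $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ preserves the slice and changes the sign of $u_1$. Averaging gives $g_{11}^e\psi=P$ on the slice, and hence everywhere. By symmetry, $g_{22}^e\psi\in\mathcal S$ for large $e$. Since $\mathcal S$ is free over $\mathbb C[g]$, and $g_{11}$ and $g_{22}$ are coprime, it follows that $\psi\in\mathcal S$. ∎

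## 5. Proof of Theorem A(2)

In each case, Proposition 2 presents $\mathcal R$ as the quotient of a set of triples $(A_1,A_2,A_3)$. We shall see that this set is defined by setting some of the ten invariants $a_i,d_i,y_i,w$ equal to $0$ or $1$, and requiring some others to be nonzero. By Lemma 3 and (Q), the equation of $\mathcal R$ is obtained by making these substitutions in $F$.

Each resulting polynomial has the squarefree leading form $x_1x_2x_3$. So it defines a reduced hypersurface, both over $\mathcal P$ and in every fibre, with three lines at infinity.

### 5.1 At most one irregular point

Rotate the cyclic relation so that the irregular point, if there is one, comes last. Eliminate $M_\nu=M_1^{-1}\cdots M_{\nu-1}^{-1}$, and take
$$(A_1,A_2,A_3)=(M_1^{-1},\dots,M_{\nu-1}^{-1},R_1,\dots,R_{m_\nu}).$$
The pair $(a_i,d_i)$ is $(s_i,1)$ for a monodromy, $(1,0)$ for a projector and $(0,0)$ for a nilpotent. Moreover $w=\tau$, except in type VI, where $w=s_4$. There are no other conditions.

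| Name | $(d_1,d_2,d_3)$ | $(a_1,a_2,a_3)$ | $w$ | $(x_1,x_2,x_3)$ |
|---|---|---|---|---|
| VI | $(1,1,1)$ | $(s_1,s_2,s_3)$ | $s_4$ | $(y_1,y_2,y_3)$ |
| V | $(1,1,0)$ | $(s_1,s_2,1)$ | $\alpha$ | $(y_2,y_1,y_3)$ |
| V$_{\rm deg}$ | $(1,1,0)$ | $(s_1,s_2,0)$ | $1$ | $(-y_1,-y_2,y_3)$ |
| IV | $(1,0,0)$ | $(s_1,1,1)$ | $\alpha^{-1}$ | $(\alpha^2y_1,\alpha y_2,\alpha y_3)$ |
| II$_{\rm FN}$ | $(1,0,0)$ | $(s_1,1,0)$ | $1$ | $(-y_1,\ s_1-y_1-y_2y_3,\ -y_3)$ |
| II | $(0,0,0)$ | $(1,1,1)$ | $\alpha$ | $(y_1,\alpha^{-1}y_2,y_3)$ |
| I | $(0,0,0)$ | $(1,1,0)$ | $1$ | $(-y_1,-y_2,y_3)$ |

In every row, $F=0$ is already a cubic in $y$ with leading form $y_1y_2y_3$. The last column serves only to match the coordinates of [vdPS]. In all rows but II$_{\rm FN}$, substitution turns $F$ into $x_1x_2x_3+f$, up to the unit factor $\alpha^{-4}$ for IV and $\alpha$ for II.

For II$_{\rm FN}$ we have
$$F=y_1y_2y_3+y_1^2-s_1y_1-y_2+1=1+x_1x_2-y_2.$$
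So $F=0$ eliminates $y_2$. The definition of $x_2$ then reads $x_2=s_1+x_1+(1+x_1x_2)x_3$, which is the required equation.

### 5.2 Two irregular points

The data are $(M_1,R)$ and $(M_2,R')$, with $M_2=M_1^{-1}$. Let $R^*=\operatorname{tr}R-R$ be the adjugate of $R$. It has the same trace and determinant as $R$, and $\operatorname{tr}(R^*M_1^{-1})=\operatorname{tr}(RM_1)$. Take
$$(A_1,A_2,A_3)=(M_2,R',R^*).$$
Then $(d_1,d_2,d_3)=(1,0,0)$, and $y_2$ and $y_3$ are the values of $\tau$ at the first and second point. With $(x_1,x_2,x_3)=(y_1-a_2a_3,\,-w,\,a_1)$ we get
$$F=x_1x_2x_3+(x_1+a_2a_3)(x_1+y_2y_3)+x_2^2+(a_2y_2+a_3y_3)x_2.$$
For $D_6$, $D_7$ and $D_8$, the quadruple $(a_3,y_2;\,a_2,y_3)$ is respectively
$$(1,\alpha;\,1,\beta),\qquad(0,1;\,1,\alpha),\qquad(0,1;\,0,1).$$
These give the last three rows of the table in Theorem A. ∎

### 5.3 The double cover in type III$(D_8)$

Use the group action to make both formal monodromies equal to $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and to arrange $L_1=1$ and $\det L_2=1$. The only remaining freedom is $L_2\mapsto-L_2$. The computation in [vdPS, §3.6] keeps this sign, so it describes an unramified double cover of $\mathcal R$.

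To find its equation, write
$$C_p=L_pM_pL_p^{-1}=\begin{pmatrix}-c_p&-1\\1&0\end{pmatrix},\qquad J=\begin{pmatrix}0&\mathrm i\\ \mathrm i&0\end{pmatrix}\in SL_2,\qquad \mathrm i^2=-1,$$
where $c_p$ is the Stokes multiplier at $p$. Since $JC_2^{-1}J^{-1}=C_2$, the relation $M_2M_1=1$ says that $JL_2$ conjugates $C_1$ to $C_2$. Comparing traces gives $C_1=C_2=:C$.

The matrix $C$ is not scalar, so the matrices commuting with it are uniquely of the form $JL_2=\xi_1+\mathrm i\xi_2C$. With $\xi_3=\mathrm i\operatorname{tr}C$, the condition $\det L_2=1$ becomes
$$\xi_1\xi_2\xi_3+\xi_1^2-\xi_2^2-1=0.$$
This is the equation of [vdPS]. The covering involution is $(\xi_1,\xi_2)\mapsto(-\xi_1,-\xi_2)$. Our equation for $\mathcal R$ itself agrees with [CMR, Table 1], up to signs and the order of the variables.

## 6. Proof of Theorem B

The use of widely spaced exponents is Bolibrukh's idea, and the Wronskian estimate below is a form of the classical Fuchs relation. The simplification is in Step 2.

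Let $n=\dim V$. Put $m_p=\lceil r_p\rceil$ and $N=\sum(1+m_p)$ as before. We use two textbook facts.

* **Riemann's inequality.** A bundle $E$ of rank $n$ on $\mathbb P^1$ has $h^0(E)\ge\deg E+n$.
* **The formal normal form** (Hukuhara–Turrittin; [PS, Ch. 3]). Let $t$ be a local parameter at $p$, and let $\delta=\nabla_{t\,d/dt}$. Over some field $\mathbb C((t^{1/\rho}))$, the module has a basis $e_1,\dots,e_n$ with
$$\delta e_j=q_je_j+\sum_{i\le j}C_{ij}e_i,\qquad q_j\in t^{-1/\rho}\mathbb C[t^{-1/\rho}],\quad C_{ij}\in\mathbb C.$$
The Katz invariant $r_p$ is the largest pole order of the $q_j$. At an unramified point one can take $\rho=1$.

**The bundles.** Call a $\mathbb C[[t]]$-lattice in $V\otimes\mathbb C((t))$ *good* if it is stable under $t^{m_p}\delta$. This means that $\nabla$ has a pole of order at most $1+m_p$ on it. Good lattices exist: intersect $V\otimes\mathbb C((t))$ with the $\mathbb C[[t^{1/\rho}]]$-span of the $e_j$.

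Let $p_0$ be an unramified singular point. Fix a good lattice at every other singular point. At each nonsingular point take the lattice spanned by the horizontal sections. At $p_0$ take
$$\Lambda_a=\bigoplus_i\mathbb C[[t]]\,t^{-a_i}e_i,\qquad a\in\mathbb Z^n.$$
These lattices define a bundle $E_a$ with generic fibre $V$, and $\deg E_a=\deg E_0+\sum a_i$.

In the displayed basis of $\Lambda_a$, the off-diagonal entries of $\delta$ are $C_{ij}t^{a_i-a_j}$ with $i<j$. So $\Lambda_a$ is good whenever $a$ is *decreasing*, meaning $a_1\ge\dots\ge a_n$. It suffices to find a decreasing $a$ for which $E_a$ is trivial.

**Step 1.** *Put $c=Nn(n-1)/2$. If $a$ is decreasing and $\deg E_a<-c$, then $H^0(E_a)=0$.*

Choose the coordinate $z$ so that $\infty$ is nonsingular, and put
$$\partial=\prod_p(z-p)^{1+m_p}\,\nabla_{d/dz}.$$
This operator preserves the sections of $E_a$ over $\mathbb C$. It raises the pole order at $\infty$ by at most $N$.

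Suppose $s\ne0$ is a global section. Then
$$s\wedge\partial s\wedge\dots\wedge\partial^{n-1}s\ne0,$$
since otherwise $s$ would generate a proper differential submodule of $V$. This section of $\det E_a$ is regular on $\mathbb C$ and has a pole of order at most $c$ at $\infty$. Hence $\deg E_a\ge-c$, a contradiction.

**Step 2.** Choose $b\in\mathbb Z^n$ with $b_i-b_{i+1}\ge c$ for all $i<n$. By raising $b_1$ or lowering $b_n$, arrange that $\deg E_b=-c-1$. Then $H^0(E_b)=0$ by Step 1.

Consider all $a\ge b$, in the componentwise order, with $H^0(E_a)=0$. For such $a$, Riemann's inequality gives $\deg E_a\le-n$. Therefore
$$\sum_i(a_i-b_i)\le c+1-n\le c.$$
So there are finitely many such $a$, and all of them are decreasing. Choose a maximal one, and put $E=E_{a+(1,\dots,1)}$. Then $\deg E\le0$.

By maximality, raising any single $a_i$ by one produces a bundle with a nonzero section $s_i$. This section is not a section of $E_a$. So, after scaling,
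$$s_i\equiv t^{-a_i-1}e_i\pmod{\Lambda_a}.$$
Thus $s_1,\dots,s_n$ are global sections of $E$ that form a basis of its fibre at $p_0$. Their wedge product is a nonzero section of a line bundle of degree at most $0$, so it vanishes nowhere. Hence the $s_i$ trivialise $E$. Since $a+(1,\dots,1)$ is decreasing, this proves Theorem B. ∎
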